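\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}_2}
\newcommand{\Tn}[1]{\mathbb{T}_2^{#1}}
\newcommand{\Tc}{\mathbb{T}_2^{\mathrm{cont}}}
\newcommand{\Cl}[1]{\mathfrak{C}_{#1}}
\newcommand{\Clb}[1]{\overline{\mathfrak{C}}_{#1}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ald}{\Omega_{\mathrm{Ald}}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
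\newcommand{\unit}{\mathbf{e}}

\title[The Aldous diffusion from nested chains]
{The Aldous diffusion as a uniform limit\\ of nested Aldous chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{LMW20}, L\"ohr, Mytnik and Winter show that the Aldous chain on cladograms converges to an ergodic
Feller diffusion on algebraic measure trees, characterized by a martingale problem. We give an elementary
proof. If the chain with $n$ leaves is observed in the middle of its moves, while one leaf is detached, then
one sees exactly the chain with $n-1$ leaves. This nests the chains of all sizes in each other, and by Azuma's
inequality their paths form a Cauchy sequence for locally uniform convergence. The limit is the Aldous
diffusion. No tightness criterion and no generation or convergence theorem for semigroups is needed.

We also derive the evolution of the three subtree masses at a sampled branch point directly from the
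martingale problem.
\end{abstract}

\maketitle

\begin{quote}{\footnotesize\tableofcontents}\end{quote}

\section{Introduction}\label{S:intro}

A finite unrooted tree is \emph{binary} if all its degrees are $1$ or $3$. If it has $n$ leaves, it has $2n-3$
edges, and labelling the leaves by $[n]:=\{1,\dots,n\}$ makes it an \emph{$n$-cladogram}. We write $\Cl n$ for
the set of $n$-cladograms. For a binary tree $x$, let $x-u$ be the result of deleting the leaf $u$ and merging
the two edges left at its neighbor. Let $x+e$ be the result of attaching a new leaf to the middle of the
edge~$e$.

The \emph{Aldous chain} \cite{Ald00} on $\Cl n$, $n\ge3$, has the generator
\begin{equation}\label{e:gen}
  \Omega_nf(\tr):=\sum_{k=1}^n\ \sum_{e\text{ edge of }\tr-k}\bigl(f(\tr^{(k,e)})-f(\tr)\bigr),
\end{equation}
where $\tr^{(k,e)}$ is $(\tr-k)+e$ with the new leaf labelled $k$. Its total rate of moves is
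\[
  \lambda_n:=n(2n-5).
\]
(In \cite{LMW20}, $e$ ranges over the edges of $\tr$. This adds two moves per leaf which do nothing, so the
generator is the same.) Since $\Omega_n$ commutes with permutations of the labels, forgetting the labels gives
a Markov chain on the set $\Tn n$ of unlabelled binary trees with $n$ leaves. We call it the \emph{$n$-chain}.

Aldous conjectured that this chain has a diffusion limit, and L\"ohr, Mytnik and Winter \cite{LMW20}
constructed one in the space $\T$ of binary algebraic measure trees from \cite{LW21}. We recall this space in
Section~\ref{S:state}. An element $x=(T,c,\mu)$ is a tree with a probability measure, and $m$ independent
$\mu$-distributed points span a finite labelled tree, their \emph{shape}. We regard $\Tn n$ as a subset of
$\T$ by putting the uniform distribution on the leaves. The trees with non-atomic $\mu$ form the subspace $\Tc$.

For $m\ge3$ and $f\colon\Cl m\to\R$, define the \emph{shape polynomial}
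\begin{equation}\label{e:Phi}
  \Phi_f(x):=\int f\bigl(\text{shape of }u_1,\dots,u_m\bigr)\,\mu^{\otimes m}(\dx\underline u),
\end{equation}
where the integrand is $0$ if two of the points coincide. Let $\D$ be the linear span of these functions on
$\Tc$, and put
\begin{equation}\label{e:Ald}
  \Ald\Phi_f:=\Phi_{\Omega_mf}.
\end{equation}
(Samples of size $m\le2$ would only add constants, which $\D$ already contains.)
A \emph{solution of the $(\Ald,\D,P_0)$-martingale problem} is a measurable $\Tc$-valued process $X$ with
initial law $P_0$ such that $\Phi(X_t)-\int_0^t\Ald\Phi(X_s)\,\dx s$ is a martingale in the augmented natural
filtration for every $\Phi\in\D$. The problem is \emph{well-posed} if it has a solution and all solutions have
the same finite dimensional distributions.

The main results of \cite{LMW20} are the following two theorems.

\begin{theorem}[The martingale problem]\label{T:mp}
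For every probability measure $P_0$ on the compact space $\Tc$, the $(\Ald,\D,P_0)$-martingale problem is
well-posed. It is solved by a Feller process with continuous paths, which is thus strong Markov. The law of the
algebraic measure Brownian CRT is the only invariant law of this process, and the law at time $t$ converges to
it as $t\to\infty$ for every $P_0$.
\end{theorem}

This process is the \emph{Aldous diffusion}.

\begin{theorem}[Convergence of the chains]\label{T:conv}
Let $Y^N$, $N\ge3$, be $N$-chains whose initial laws converge weakly on $\T$ to a probability measure $P_0$ on
$\Tc$. Then $Y^N$ converges in law, in the Skorokhod space of $\T$-valued paths, to the Aldous diffusion
started in $P_0$.
\end{theorem}

The third theorem of \cite{LMW20} concerns subtree masses. For $\underline u\in T^3$ with branch point
$c(\underline u)$, let $\eta_i(\underline u)$ be the mass of the component of $T\setminus\{c(\underline u)\}$
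containing $u_i$, or $0$ if $u_i=c(\underline u)$. The \emph{mass polynomial} of a function $g$ of three
variables is $\Psi_g(x):=\int g(\eta_1,\eta_2,\eta_3)\,\dx\mu^{\otimes3}$. With $\unit_1,\unit_2,\unit_3$
the unit vectors, define on the simplex $\{\eta\in[0,1]^3:\eta_1+\eta_2+\eta_3=1\}$
\begin{equation}\label{e:G}
  Gg:=2\sum_{i,j}\eta_i(\delta_{ij}-\eta_j)\partial^2_{ij}g+3\sum_i(1-3\eta_i)\partial_ig
      +\frac12\sum_{i\ne j}\Theta_{ij}g+\sum_i\bigl(g(\unit_i)-g\bigr).
\end{equation}
Here $\Theta_{ij}g(\eta):=\bigl(g(\eta+\eta_i(\unit_j-\unit_i))-g(\eta)\bigr)/\eta_i$, which is read as
$(\partial_j-\partial_i)g(\eta)$ if $\eta_i=0$.

\begin{theorem}[Subtree masses]\label{T:mass}
If $X$ is the Aldous diffusion and $g\in\C^2([0,1]^3)$, then
$\Psi_g(X_t)-\Psi_g(X_0)-\int_0^t\Psi_{Gg}(X_s)\,\dx s$, $t\ge0$, is a martingale.
\end{theorem}

Our proof of Theorems~\ref{T:mp} and~\ref{T:conv} rests on one observation:
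\begin{quote}
\emph{The $n$-chain without the leaf that it will move next is an $(n-1)$-chain.}
\end{quote}
The omitted leaf is uniformly distributed. By iteration, the $N$-chain contains for each $n<N$ an $n$-chain,
which at any given time is a uniform sample from it. For $N\le2n$, the sampling error has eighth moment
$O(n^{-4})$, while there are only $O(n^2)$ moves per unit of time. So the two paths are uniformly close.
Summing over dyadic scales gives a single estimate, Proposition~\ref{P:close}, which yields the limit process,
the continuity of its paths and the convergence of the chains. As a by-product, the diffusion is an almost sure
locally uniform limit of Aldous chains, with an explicit rate.

From the theory of algebraic measure trees we take only the description of the state space in
Proposition~\ref{P:LW}, which involves no dynamics and is also an input to the earlier proofs. No result of
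\cite{LMW20} is assumed.

\smallskip\noindent{\bf Related work.}
The proof in \cite{LMW20} expands the generator of the $N$-chain up to a uniform error and then applies the
tightness and martingale problem theory of \cite{EK86}. Theorem~\ref{T:mass} takes a second, longer
expansion. Nussbaumer and Winter \cite{NW20} extend this method to the $\alpha$-Ford chains.

Closest to our argument is the work of F\'eray and Rivera-Lopez \cite{FR25}. Building on Fulman \cite{Ful09},
Borodin and Olshanski \cite{BO09} and Petrov \cite{Pet09}, they treat up-down chains whose up and down steps
satisfy a commutation relation, and they recover the scaling limit of \cite{LMW20} as an example. From the
relation they derive a triangular form of the transition operators and their eigenfunctions. They then
construct a limiting Feller semigroup, pass from semigroups to processes by general theory, and treat path
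continuity by a separate criterion. Our Lemma~\ref{L:comm} is their commutation relation for cladograms,
written as a bijection, and they also point out that it makes the up-down chain a lazy version of the down-up
chain. Our contribution is to apply the relation to paths rather than to operators. The resulting coupling,
together with Azuma's inequality, replaces all of the steps just listed.

Obtaining a diffusion from nested finite systems, each a uniform sample of the next, is the idea of the lookdown
construction of Donnelly and Kurtz \cite{DK99}. They too get uniformity in time from concentration at fixed
times. General couplings of intertwined chains go back to Diaconis and Fill \cite{DF90}. Forman, Pal, Rizzolo
and Winkel \cite{FPRW20} find a different consistent family for the stationary Aldous chain, consisting of
trees with edge weights, and in \cite{FPRW23} they construct a stationary diffusion of metric trees. We make no
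claim about that metric setting. Finally, the use of duality for uniqueness, the Feller property and
ergodicity in Sections~\ref{S:dual} and~\ref{S:long} follows \cite{LMW20}. Here the duality is read off from
the coupling.

\smallskip\noindent{\bf Outline.}
Section~\ref{S:state} describes the state space and bounds the sampling error. In Section~\ref{S:nested} we nest
the chains and pass to the limit. Section~\ref{S:dual} identifies the limit as the unique solution of the
martingale problem. Section~\ref{S:long} treats ergodicity and completes the proof of Theorems~\ref{T:mp}
and~\ref{T:conv}. Theorem~\ref{T:mass} is proved in Section~\ref{S:mass}. Throughout, $C$ denotes an absolute
constant which may change from line to line, and $\|\cdot\|_8$ is the $L^8$-norm.

\section{The state space and a sampling estimate}\label{S:state}

In this section we recall the setting of \cite{LW21} and show that a finite tree is close to a large sample
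from it.

An \emph{algebraic tree} is a set $T\neq\emptyset$ with a symmetric branch point map $c\colon T^3\to T$ such that
$c(u,v,v)=v$, $c(u,v,c(u,v,w))=c(u,v,w)$ and $c(u,v,w)\in\{c(u,v,z),c(u,w,z),c(v,w,z)\}$ for all $u,v,w,z\in T$.
Two points $u,w\ne v$ lie in the same \emph{component} of $T\setminus\{v\}$ if $c(u,v,w)\ne v$, and the number
of these components is the \emph{degree} of $v$. The components generate a topology. An \emph{algebraic
measure tree} is a separable algebraic tree with at most countably many edges, equipped with a Borel
probability measure $\mu$. Two of them are identified if they have subtrees of full measure which are isomorphic as
measure trees. The space $\T$ consists of those with degrees at most $3$ and with atoms only at leaves. It
carries the \emph{bpdd-Gromov-weak topology}. This is the Gromov-weak topology for the distances
$\nu([u,v])-\frac12\nu(\{u\})-\frac12\nu(\{v\})$, where $\nu=\mu^{\otimes3}\circ c^{-1}$ and
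$[u,v]=\{w:c(u,v,w)=w\}$.

In a tree from $\T$, sampled points $u_1,\dots,u_m$ almost surely have degree at most $2$. To form their
\emph{shape}, take the finite tree consisting of these points and their branch points, and give $u_i$ the label
$i$. If a labelled vertex is not a leaf, attach a new leaf to it and move its labels there. The shape belongs to
the finite set $\Clb m$ of cladograms with label set $[m]$ in which a leaf may have several labels. It belongs
to $\Cl m$ exactly if the points are distinct. In that case, omitting a point deletes the corresponding leaf.
We use the notation \eqref{e:Phi} for all $f\colon\Clb m\to\R$, extend functions on $\Cl m$ by zero, and write
$\Phi_\tr$ if $f$ is the indicator of $\tr$.

\begin{proposition}[The state space {\cite[Theorem~3]{LW21}}]\label{P:LW}
The space $\T$ is compact and metrizable. A sequence $x_n$ converges to $x$ in $\T$ if and only if
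$\Phi_\tr(x_n)\to\Phi_\tr(x)$ for all $m$ and all $\tr\in\Clb m$.
\end{proposition}

Hence, for fixed positive weights $w_\tr$ with total sum $1$, the topology of $\T$ is induced by the complete
metric
\begin{equation}\label{e:d}
  d(x,y):=\sum_{m}\sum_{\tr\in\Clb m}w_\tr\,\frac{|\Phi_\tr(x)-\Phi_\tr(y)|}{m^2}.
\end{equation}

\begin{lemma}[Continuum trees]\label{L:cont}
The space $\Tc$ is compact and contains the limit of every convergent sequence $x_n\in\Tn n$. Moreover, $\D$ is
uniformly dense in $\C(\Tc)$.
\end{lemma}

\begin{proof}
The probability that two sampled points are distinct is continuous on $\T$. It equals $1-1/n$ on $\Tn n$, and it
equals $1$ exactly on $\Tc$. This proves the first sentence. On $\Tc$ we have $\Phi_f\Phi_{f'}=\Phi_h$, where
$h$ is the product of $f$ evaluated on the first $m$ leaves and $f'$ evaluated on the other $m'$ leaves. So $\D$
is an algebra containing the constants. It separates points by Proposition~\ref{P:LW}, since shapes with
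multiple labels do not occur on $\Tc$. Now apply the Stone--Weierstrass theorem.
\end{proof}

For $x\in\Tn k$, $k\ge m$, let $\hPhi_f(x)$ be the analogue of $\Phi_f(x)$ in which the $m$ leaves are drawn
\emph{without} replacement. A sample with replacement has a repetition with probability at most $m^2/(2k)$, so
\begin{equation}\label{e:replace}
  |\Phi_f(x)-\hPhi_f(x)|\le\|f\|_\infty\,m^2/k .
\end{equation}
If $k>m$, a sample without replacement avoids a given leaf $u$ with probability $1-m/k$, and is then such a
sample from $x-u$. Therefore
\begin{equation}\label{e:delete}
  \hPhi_f(x)=\frac1k\sum_{u}\hPhi_f(x-u)
  \qquad\text{and}\qquad
  |\hPhi_\tr(x)-\hPhi_\tr(x-u)|\le\frac mk .
\end{equation}
An \emph{$n$-sample} of $x\in\Tn N$ is the random tree in $\Tn n$ which is left after $N-n$ successive
deletions of a uniformly chosen leaf.

\begin{lemma}[Sampling error]\label{L:sample}
Let $N>n\ge3$ and $x\in\Tn N$. Then $d(x,x-u)\le4/N$ for every leaf $u$, and an $n$-sample $y$ of $x$ satisfies
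$\|d(x,y)\|_8\le Cn^{-1/2}$.
\end{lemma}

\begin{proof}
As $d$ is an average, it suffices to prove both bounds for each fraction in \eqref{e:d}. For the first bound
put $n=N-1$. If $m>n$, the fraction is at most $1/(n+1)$, so assume $m\le n$. The first bound then follows from
\eqref{e:replace} and \eqref{e:delete}. By \eqref{e:delete}, the values of $\hPhi_\tr$ along the successive
deletions form a martingale with increments bounded by $m/N,\dots,m/(n+1)$. Since
$\sum_{k>n}k^{-2}\le1/n$, Azuma's inequality gives
\[
  \PP\bigl(|\hPhi_\tr(x)-\hPhi_\tr(y)|>r\bigr)\le2\exp\bigl(-nr^2/(2m^2)\bigr),\qquad r>0.
\]
Thus $\|\hPhi_\tr(x)-\hPhi_\tr(y)\|_8\le Cmn^{-1/2}$, and \eqref{e:replace} gives the second bound.
\end{proof}

\section{Nested chains, existence and convergence}\label{S:nested}

In this section we find the $(n-1)$-chain inside the $n$-chain and use this to construct the limit.

For each unlabelled binary tree, fix a representative and number its leaves and its edges. A move
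$x\mapsto(x-u)+e$ of the $n$-chain is then named by a pair $(u,e)$ in the set
\[
  A_n:=[n]\times[2n-5],
\]
which has $\lambda_n$ elements and does not depend on $x$. A \emph{run} of size $n$ is a list
$\omega=\bigl(x_0;(\tau_k,u_k,e_k)_{k\ge1}\bigr)$ consisting of a tree $x_0\in\Tn n$, times
$0=\tau_0<\tau_1<\dotsb\to\infty$ and moves $(u_k,e_k)\in A_n$. Its \emph{path} equals $x_k$ on
$[\tau_k,\tau_{k+1})$, where
\begin{equation}\label{e:zigzag}
  y_k:=x_k-u_{k+1},\qquad x_{k+1}:=y_k+e_{k+1}.
\end{equation}
Let $\PP^n_x$ be the law under which $x_0=x$, the times form a Poisson process of rate $\lambda_n$, and the moves
are independent, uniform, and independent of the times. Under $\PP^n_x$ the path is the $n$-chain started in
$x$. We write $\PP^n_\pi$ if $x_0$ has law $\pi$.

The intermediate trees satisfy $y_k=(y_{k-1}+e_k)-u_{k+1}$, so they evolve by an insertion followed by a
deletion. The next lemma exchanges the order of these operations (compare \cite{FR25}).

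\begin{lemma}[Commutation]\label{L:comm}
Let $n\ge4$ and $y\in\Tn{n-1}$. There are a set $B_y\subseteq[2n-5]\times[n]$ and a bijection
$\beta_y\colon B_y\to A_{n-1}$ such that, as unlabelled trees,
\[
  (y+e)-u=\begin{cases}(y-u')+e'&\text{if $(e,u)\in B_y$ and $\beta_y(e,u)=(u',e')$,}\\
                        y&\text{if $(e,u)\notin B_y$.}\end{cases}
\]
\end{lemma}

\begin{proof}
If $u$ is the leaf just inserted, then $(y+e)-u=y$, and we leave this pair out of $B_y$. Now fix a leaf $u$ of
$y$, and let $b$ be its neighbor in $y$. An edge $e$ of $y$ not containing $b$ is also an edge of $y-u$, and
$(y+e)-u=(y-u)+e$. We send $(e,u)$ to $(u,e)$. This uses every edge of $y-u$ except the merged edge $e_*$, for
which $(y-u)+e_*=y$. If $e$ is one of the three edges containing $b$, the new leaf just takes the place of $u$,
so $(y+e)-u=y$. We send one of these three pairs to $(u,e_*)$ and leave the other two out of $B_y$.
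\end{proof}

\begin{definition}[Reduced run]
Let $\omega$ be a run of size $n\ge4$. The run $R\omega$ of size $n-1$ starts in $y_0$. At time $\tau_k$,
$k\ge1$, it makes the move $\beta_{y_{k-1}}(e_k,u_{k+1})$ if $(e_k,u_{k+1})\in B_{y_{k-1}}$, and no move
otherwise.
\end{definition}

We disregard the null set of runs for which only finitely many moves remain. By Lemma~\ref{L:comm}, the path of
$R\omega$ equals $y_k$ on $[\tau_k,\tau_{k+1})$. It is thus the path of $\omega$ without the leaf to be moved
next. Let $\theta_t\omega$ be the run $\omega$ seen from time $t$ on: it starts in the state at time $t$ and makes
the moves with $\tau_k>t$ at the times $\tau_k-t$. Directly from the definition,
\begin{equation}\label{e:shift}
  R\,\theta_t\,\omega=\theta_t\,R\,\omega .
\end{equation}

\begin{proposition}[Nested chains]\label{P:nested}
Let $N\ge n\ge3$ and $x\in\Tn N$. Let $\omega$ have law $\PP^N_x$, and let $X^n$ be the path of $R^{N-n}\omega$.
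\begin{enumerate}
\item[(a)] $R^{N-n}\omega$ has law $\PP^n_\pi$, where $\pi$ is the law of an $n$-sample of $x$. In particular,
  $X^n$ is an $n$-chain.
\item[(b)] Let $\sigma$ be a deterministic time or one of the times $\tau_k$ of $\omega$. Given
  $(\sigma,X^N_\sigma)$, the tree $X^n_\sigma$ is an $n$-sample of $X^N_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By induction it suffices to treat $n=N-1$. Regroup the independent uniform variables of $\omega$ as
\[
  u_1,\quad(e_1,u_2),\quad(e_2,u_3),\quad\dots
\]
The initial tree $y_0=x-u_1$ is an $(N-1)$-sample of $x$. The tree $y_{k-1}$ is determined by the entries before
$(e_k,u_{k+1})$ in this list. Given those entries, the $k$th pair yields each move in $A_{N-1}$ with probability
$1/\lambda_N$, because $\beta_{y_{k-1}}$ is a bijection, and no move otherwise. So the outcomes are i.i.d.\ and
independent of $u_1$ and of the times. By Poisson thinning, the moves in $A_{N-1}$ occur according to independent
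Poisson processes of rate $1$, independently of $y_0$.

(b) Given $(\sigma,X^N_\sigma)$, the run $\theta_\sigma\omega$ has law $\PP^N_{X^N_\sigma}$. By \eqref{e:shift},
$X^n_\sigma$ is the initial tree of $R^{N-n}\theta_\sigma\omega$. Now apply (a).
\end{proof}

The coupling looks into the future of $\omega$. This does no harm, since we use the Markov property of each
chain only in its own filtration. For c\`adl\`ag paths $X,Y$ in $\T$, put
\[
  \rho(X,Y):=\sup_{t\ge0}\,\ee^{-t}d(X_t,Y_t).
\]
This is a complete metric for locally uniform convergence.

\begin{proposition}[Uniform closeness]\label{P:close}
In the setting of Proposition~\ref{P:nested}, with an arbitrary law of the initial tree,
\begin{equation}\label{e:close}
  \bigl\|\rho(X^N,X^n)\bigr\|_8\le Cn^{-1/4}\qquad\text{for all }N\ge n\ge3.
\end{equation}
\end{proposition}

\begin{proof}
First let $N\le2n$, so that $\lambda_N\le8n^2$. Both paths are constant on each interval
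$[\tau_k,\tau_{k+1})$ of $\omega$. Bound the supremum by a sum, and apply Proposition~\ref{P:nested}(b) and
Lemma~\ref{L:sample}:
\[
  \E\bigl[\rho(X^N,X^n)^8\bigr]
  \le\sum_{k\ge0}\E\bigl[\ee^{-8\tau_k}\,d(X^N_{\tau_k},X^n_{\tau_k})^8\bigr]
  \le Cn^{-4}\Bigl(1+\frac{\lambda_N}{8}\Bigr)\le Cn^{-2}.
\]
For general $N$, Proposition~\ref{P:nested}(a) allows us to apply this bound to consecutive members of
$n,2n,4n,\dots,2^jn,N$, where $2^jn\le N<2^{j+1}n$. The norms add up to at most
$C\sum_{i\ge0}(2^in)^{-1/4}$.
\end{proof}

Fix a probability measure $P_0$ on $\Tc$. Let $\pi_n$ be the law on $\Tn n$ of the unlabelled shape of $n$
points sampled independently from a tree with law $P_0$. The points are exchangeable. Hence deleting a uniform
leaf turns $\pi_n$ into $\pi_{n-1}$, and
\begin{equation}\label{e:initial}
  \int\hPhi_f\,\dx\pi_n=\int\Phi_f\,\dx P_0\qquad\text{for $f\colon\Cl m\to\R$ and $n\ge m$.}
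\end{equation}
By Proposition~\ref{P:nested}(a), $R$ maps $\PP^n_{\pi_n}$ to $\PP^{n-1}_{\pi_{n-1}}$. Kolmogorov's extension
theorem therefore provides runs $\omega^3,\omega^4,\dots$ with these laws on one probability space such that
$\omega^{n-1}=R\omega^n$. From now on, $X^n$ denotes the path of $\omega^n$.

\begin{corollary}[The limit process]\label{C:limit}
Almost surely, $X^n$ converges locally uniformly to a process $X$ with continuous paths in $\Tc$. This process
has initial law $P_0$, and $\|\rho(X,X^n)\|_8\le Cn^{-1/4}$.
\end{corollary}

\begin{proof}
By \eqref{e:close}, $\sum_j\rho(X^{2^{j+1}},X^{2^j})$ is almost surely finite, so $X^{2^j}$ has a limit $X$.
Fatou's lemma and \eqref{e:close} give the stated bound. Its eighth power is summable in $n$, so the whole
sequence converges almost surely. A move consists of one deletion and one insertion, so by
Lemma~\ref{L:sample} the jumps of $X^n$ have size at most $8/n$. Hence $X$ is continuous. It takes values in
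$\Tc$ by Lemma~\ref{L:cont}. Finally, \eqref{e:replace} and \eqref{e:initial} give
$\E[\Phi_f(X_0)]=\int\Phi_f\,\dx P_0$, which determines the law of $X_0$ because $\D$ is dense.
\end{proof}

\begin{corollary}[Convergence]\label{C:conv}
The chains $Y^N$ of Theorem~\ref{T:conv} converge in law to $X$ in Skorokhod space.
\end{corollary}

\begin{proof}
Let $Y^{N,n}$ be the $n$-chain nested in $Y^N$. For $y\in\Tn n$, let $f\colon\Cl n\to\R$ be the indicator of the
set of labellings of $y$. By Proposition~\ref{P:nested}(a) and \eqref{e:replace}, as $N\to\infty$,
\[
  \PP\bigl(Y^{N,n}_0=y\bigr)=\E\bigl[\hPhi_f(Y^N_0)\bigr]\longrightarrow\int\Phi_f\,\dx P_0=\pi_n(y).
\]
Both $Y^{N,n}$ and $X^n$ are $n$-chains on the finite set $\Tn n$. So for fixed $n$, the law of the path
$Y^{N,n}$ converges in total variation to that of $X^n$.

Let $H$ be bounded and uniformly continuous for the Skorokhod metric, and hence for $\rho$. By
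Proposition~\ref{P:close} and Corollary~\ref{C:limit}, $\E|H(Y^N)-H(Y^{N,n})|$ and $\E|H(X)-H(X^n)|$ tend to $0$
as $n\to\infty$, uniformly in $N\ge n$. Thus $\E[H(Y^N)]\to\E[H(X)]$.
\end{proof}

\section{Duality, uniqueness and the Feller property}\label{S:dual}

In this section we identify the process $X$ of Corollary~\ref{C:limit}. For $f\colon\Cl m\to\R$, write
$Q_tf:=\ee^{t\Omega_m}f$. For a $\Tc$-valued process $Z$ with natural filtration $(\F_s)$, consider the property
\begin{equation}\label{e:dual}
  \E\bigl[\Phi_f(Z_{s+t})\,\big|\,\F_s\bigr]=\Phi_{Q_tf}(Z_s)
  \qquad\text{for all $s,t\ge0$, $m\ge3$ and $f\colon\Cl m\to\R$.}
\end{equation}

\begin{proposition}[Duality]\label{P:dual}
The process $X$ satisfies \eqref{e:dual} and solves the $(\Ald,\D,P_0)$-martingale problem. Every other solution
satisfies \eqref{e:dual} as well.
\end{proposition}

\begin{proof}
We first show that the $N$-chain started in $x\in\Tn N$, $N\ge m$, satisfies
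\begin{equation}\label{e:dualN}
  \E_x\bigl[\hPhi_f(X^N_t)\bigr]=\hPhi_{Q_tf}(x).
\end{equation}
For $N=m$, $\hPhi_f(x)$ is the average of $f$ over all labellings of $x$, and \eqref{e:dualN} holds because $Q_t$
commutes with permutations of the labels. For $N>m$, the nested $m$-chain is an $m$-sample of $X^N$ both at time
$t$ and at time $0$. So by \eqref{e:delete} and the case $N=m$,
\[
  \E_x\bigl[\hPhi_f(X^N_t)\bigr]=\E_x\bigl[\hPhi_f(X^m_t)\bigr]
  =\E_x\bigl[\hPhi_{Q_tf}(X^m_0)\bigr]=\hPhi_{Q_tf}(x).
\]
Now consider the chains of Corollary~\ref{C:limit}. Let $H$ be a continuous function of the values of a path at
finitely many times in $[0,s]$. The Markov property of $X^N$ and \eqref{e:dualN} give
\[
  \E\bigl[H(X^N)\,\hPhi_f(X^N_{s+t})\bigr]=\E\bigl[H(X^N)\,\hPhi_{Q_tf}(X^N_s)\bigr].
\]
Letting $N\to\infty$, we obtain \eqref{e:dual} for $X$ from \eqref{e:replace} and bounded convergence. The
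martingale property follows, because $Q_tf-f-\int_0^tQ_r\Omega_mf\,\dx r=0$.

Conversely, let $Z$ be any solution, and fix $s$, $m$ and $A\in\F_s$. Define linear forms on the finite dimensional
space $\R^{\Cl m}$ by $\ell_t(f):=\E[\one_A\Phi_f(Z_{s+t})]$. The martingale property says that
$\ell_t=\ell_0+\int_0^t\ell_r\circ\Omega_m\,\dx r$. Hence $\ell_t=\ell_0\circ Q_t$, which is \eqref{e:dual}.
\end{proof}

For $F\in\C(\Tc)$ and $x\in\Tc$, let $S_tF(x):=\E[F(X_t)]$, where $X$ is constructed with $P_0=\delta_x$. By
\eqref{e:dual},
\begin{equation}\label{e:S}
  S_t\Phi_f=\Phi_{Q_tf}.
\end{equation}
Differentiating at $t=0$ shows, incidentally, that \eqref{e:Ald} does not depend on how an element of $\D$ is
represented.

\begin{corollary}[Feller property and uniqueness]\label{C:feller}
The family $(S_t)_{t\ge0}$ is a Feller semigroup, and every solution of the martingale problem is a Markov process
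with this semigroup. In particular, the martingale problem is well-posed.
\end{corollary}

\begin{proof}
Each $S_t$ is linear and positive with $S_t1=1$, hence a contraction for the supremum norm. By \eqref{e:S}, every
$F\in\D$ satisfies
\[
  S_tF\in\C(\Tc),\qquad S_sS_tF=S_{s+t}F,\qquad\lim_{t\to0}\|S_tF-F\|_\infty=0.
\]
By Proposition~\ref{P:dual}, it also satisfies $\E[F(Z_{s+t})\mid\F_s]=S_tF(Z_s)$ for every solution $Z$. Since
$\D$ is dense, all four properties extend to $F\in\C(\Tc)$. The last one, together with $P_0$, determines the
finite dimensional distributions of $Z$.
\end{proof}

\section{Long term behavior}\label{S:long}

In this section we prove ergodicity. As in \cite{LMW20}, the \emph{algebraic measure Brownian CRT} is defined as
the random tree whose sample shapes are uniformly distributed. That is, its law $P_{\mathrm{CRT}}$ satisfies
\begin{equation}\label{e:CRT}
  \int\Phi_f\,\dx P_{\mathrm{CRT}}=\frac1{\#\Cl m}\sum_{\tr\in\Cl m}f(\tr)
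  \qquad\text{for all $m\ge3$ and $f\colon\Cl m\to\R$.}
\end{equation}
By Lemma~\ref{L:cont} there is at most one such law on $\Tc$. The next proof also shows that there is one.

\begin{proposition}[Ergodicity]\label{P:ergodic}
For every $F\in\C(\Tc)$, $S_tF$ converges uniformly to $\int F\,\dx P_{\mathrm{CRT}}$ as $t\to\infty$. The law
$P_{\mathrm{CRT}}$ is the unique invariant law.
\end{proposition}

\begin{proof}
The matrix $\Omega_m$ is symmetric, since moving leaf $k$ connects $\tr$ and $\tr'$ exactly if $\tr-k=\tr'-k$.
It is irreducible, since moving leaf $k$ to the edge at leaf $k-1$, for $k=4,\dots,m$ in turn, leads from every
cladogram to the same one. Hence $Q_tf$ converges to the right hand side of \eqref{e:CRT}. By \eqref{e:S} and
density, $S_tF$ converges uniformly to a constant $L(F)$ for every $F\in\C(\Tc)$. The functional $L$ is linear and
positive with $L(1)=1$. So it is given by a probability measure, and this measure satisfies \eqref{e:CRT}. It is
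invariant because $L(S_sF)=\lim_tS_{t+s}F=L(F)$. Any invariant law $P$ satisfies
$\int F\,\dx P=\int S_tF\,\dx P\to L(F)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:mp} and~\ref{T:conv}]
The space $\Tc$ is compact by Lemma~\ref{L:cont}. The continuous process $X$ of Corollary~\ref{C:limit} solves
the martingale problem by Proposition~\ref{P:dual}. It is the unique solution and a Feller process by
Corollary~\ref{C:feller}, and it is ergodic by Proposition~\ref{P:ergodic}. Theorem~\ref{T:conv} is
Corollary~\ref{C:conv}.
\end{proof}

\section{On the subtree masses}\label{S:mass}

In this section we prove Theorem~\ref{T:mass}. The point is that for a polynomial $g$, the mass polynomial
$\Psi_g$ already belongs to $\D$, so we only have to evaluate \eqref{e:Ald}. (Monomials also appear in
\cite{NW20}, where the mass generator is derived first and then applied to them to compute moments.)

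\begin{proposition}[Mass polynomials as shape polynomials]\label{P:mass}
If $g$ is a polynomial, then $\Psi_g\in\D$ and $\Ald\Psi_g=\Psi_{Gg}$ on $\Tc$.
\end{proposition}

\begin{proof}
By linearity, let $g=\eta_1^{a_1}\eta_2^{a_2}\eta_3^{a_3}$. Put $a:=a_1+a_2+a_3$ and $m:=a+3$. Partition $[m]$
into sets $I_1,I_2,I_3$ with $i\in I_i$ and $\#I_i=a_i+1$. Say that a cladogram \emph{splits as} $(I_1,I_2,I_3)$
if these are the label sets of the three branches at one of its branch points, and let $f$ be the indicator of
this property. Fix $x\in\Tc$, and let $\tr$ be the shape of a sample $u_1,\dots,u_m$ from $x$. Almost surely,
$f(\tr)=1$ exactly if, for each $i$, all $u_k$ with $k\in I_i\setminus\{i\}$ lie in the component of
$T\setminus\{c(u_1,u_2,u_3)\}$ containing $u_i$. (This component is read as empty if $u_i=c(u_1,u_2,u_3)$.)
Conditioning on $u_1,u_2,u_3$ gives $\Phi_f=\Psi_g$. By exchangeability, the same formula gives the probability of
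any other split with these sizes.

Let $M_k$ be the number of edges $e$ of $\tr-k$ with $f(\tr^{(k,e)})=1$. By \eqref{e:gen},
\[
  \Ald\Psi_g(x)=\sum_{k=1}^m\E[M_k]-\lambda_m\Psi_g(x).
\]
Let $k\in I_i$ and $\{i,j,l\}=\{1,2,3\}$.

\smallskip\noindent\emph{Case $a_i\ge1$.} Here $\tr-k$ has to split as $(I_i\setminus\{k\},I_j,I_l)$, and $e$ can
be any of the $2a_i-1$ edges of the first branch. So $\E[M_k]=(2a_i-1)\Psi_{g/\eta_i}(x)$.

\smallskip\noindent\emph{Case $a_i=0$.} Here $M_k$ is the indicator that an edge of $\tr-k$ separates $I_j$ from
$I_l$. If $a_j=0$, this always holds, and $\Theta_{ij}g=0$. If $a_j\ge1$, consider the end of that edge on the side
of $I_j$. It shows that $M_k=1$ exactly if $\tr-k$ splits as $(J,I_j\setminus J,I_l)$ for a non-empty
$J\subseteq I_j\setminus\{j\}$, which is then unique. Since
\[
  \sum_{r=1}^{a_j}\binom{a_j}{r}\eta_i^{r-1}\eta_j^{a_j-r}\eta_l^{a_l}=\Theta_{ij}g,
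\]
summing over $J$ gives $\E[M_k]=\Psi_{\Theta_{ij}g}(x)$. In both situations,
$\E[M_k]=\Psi_{\Theta_{ij}g}(x)+\one_{a_j=0}$.

\smallskip
Averaging over the two choices of $j$ in the second case, we obtain $\Ald\Psi_g=\Psi_h$ with
\[
  h=\sum_{i:\,a_i\ge1}(a_i+1)(2a_i-1)\frac g{\eta_i}
    +\frac12\sum_{i:\,a_i=0}\ \sum_{j\ne i}\bigl(\Theta_{ij}g+\one_{a_j=0}\bigr)-(2a^2+7a+3)\,g .
\]
On the other hand, the first two sums in \eqref{e:G} contribute
\[
  \sum_{i:\,a_i\ge1}(2a_i^2+a_i)\frac g{\eta_i}-(2a^2+7a)\,g .
\]
Moreover, $\Theta_{ij}g=-g/\eta_i$ if $a_i\ge1$, and
$\sum_ig(\unit_i)=\frac12\sum_{i\ne j}\one_{a_i=a_j=0}$. As $2a_i^2+a_i-1=(a_i+1)(2a_i-1)$, this shows $h=Gg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mass}]
For polynomials $g$, the claim follows from Theorem~\ref{T:mp} and Proposition~\ref{P:mass}. For general $g$, choose
polynomials $g_n$ converging to $g$ in $\C^2([0,1]^3)$, for instance the Bernstein polynomials. By the mean value
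theorem, $|\Theta_{ij}(g_n-g)|\le\|(\partial_j-\partial_i)(g_n-g)\|_\infty$, so $Gg_n\to Gg$ uniformly on the
simplex. For trees in $\Tc$, the vector $(\eta_1,\eta_2,\eta_3)$ lies in the simplex almost surely. Hence
$\Psi_{g_n}\to\Psi_g$ and $\Psi_{Gg_n}\to\Psi_{Gg}$ uniformly on $\Tc$, and the martingale property passes to the
limit.
\end{proof}

\end{document}
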